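\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\gc}{\mathfrak{g}_{CM}}
\newcommand{\hor}{\mathfrak{h}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title[Weakly holomorphic functions]{Weakly holomorphic functions on
infinite-dimensional nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nilpotent group, heat kernel measure, Cauchy--Riemann equations,
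skeleton, Taylor map}

\begin{abstract}
Driver and Gordina identified the $L^2$-closure of the holomorphic polynomials
on an infinite-dimensional Heisenberg like group with a space of holomorphic
functions on the Cameron--Martin subgroup. We prove that the skeleton map is an
isometric isomorphism on the space of \emph{all} weak solutions of the
Cauchy--Riemann equations in $L^p$, for every $0<p<\infty$. Our nilpotent groups
have arbitrary step, need not be graded, and may have an infinite-dimensional
commutator subgroup. The heat kernel measure may be degenerate, and
H\"ormander's condition is necessary and sufficient for the theorem. For graded
groups the polynomials are dense among the weak solutions. This answers the two
open questions of Driver and Gordina.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the holomorphic functions in $L^p$ of a heat kernel measure
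on an infinite-dimensional complex nilpotent group. For Heisenberg like groups
and $p=2$, Driver and Gordina \cite{DG} obtained skeleton, Taylor and chaos
descriptions of the closure of the holomorphic polynomials. They left open
whether this closure contains every square integrable holomorphic cylinder
function, and they asked for a characterization of it by the Cauchy--Riemann
equations. We prove the isomorphism theorems directly for the weak solutions of
these equations, on a larger class of groups. The statements come first, and a
comparison with earlier work follows them.

\subsection{Statements of the main results}

\subsubsection{The groups and their heat kernel measures}

Let $(\g,\gc)$ be a complex abstract Wiener space. We assume that $\g$ is a
nilpotent complex Lie algebra, of step $r$, whose bracket is a continuous map
$\g\times\g\to\gc$. The Baker--Campbell--Hausdorff product makes $\g$ into a
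group $G$ with identity $\mathbf e=0$, and $\gc$ into the \emph{Cameron--Martin
subgroup} $G_{CM}$. The groups $W\times\mathbf C$ of \cite{DG} are of this kind,
with $r=2$ and $\dim[\g,\g]<\infty$. So are the complex versions of the
nilpotent semi-infinite groups of \cite{Me}. We do not restrict $\dim[\g,\g]$.

Fix $T>0$ and a closed complex subspace $\hor\subset\gc$. Let
$b(t)=\sum_j b_j(t)e_j$, where $\{e_j\}$ is an orthonormal basis of $\hor$ and
the $b_j$ are independent complex Brownian motions with $\EE|b_j(t)|^2=t$. The
\emph{heat kernel measure} $\nu_T$ is the law of $g(T)$, where
\begin{equation}\label{e.sde}
dg(t)=g(t)\circ db(t),\qquad g(0)=\mathbf e .
\end{equation}
Except in Proposition \ref{p.nec}, we assume H\"ormander's condition:
\begin{equation}\label{H}\tag{H}
\hor\text{ generates }\gc\text{ as a Lie algebra.}
\end{equation}
No closure is taken in \eqref{H}. The elliptic case $\hor=\gc$ is the one
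considered in \cite{DG}, and \eqref{H} also covers the subelliptic measures of
\cite{GM}.

A finite dimensional subspace $K\subset\hor$ generates a finite dimensional
subalgebra $\g_K$, and hence a simply connected subgroup $G_K\subset G_{CM}$.
Replacing $b$ by its orthogonal projection to $K$ gives a process $g^K$ and a
heat kernel measure $\nu_T^K$ on $G_K$.

\subsubsection{The skeleton isomorphism theorem}

We write $\cH(X)$ for the holomorphic (that is, locally bounded and G\^ateaux
holomorphic) functions on a complex Banach space $X$. When $p<1$, ``norm'' means
quasi-norm.

\begin{df}\label{d.weak}
A Borel function $f:G\to\CC$ is \emph{weakly holomorphic} if for each $h\in\gc$
and for $\nu_T$-a.e.\ $g$, the function $\lambda\mapsto f(g\cdot\lambda h)$ is
locally integrable on $\CC$ and
\[
\frac{\partial}{\partial\bar\lambda}f(g\cdot\lambda h)=0
\]
in the sense of distributions. The exceptional set may depend on $h$. We denote
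by $\cO_T^p(G)$ the space of weakly holomorphic elements of $L^p(\nu_T)$.
\end{df}

We check in Section \ref{s.cr} that this property is unaffected by changing $f$
on a null set.

\begin{df}
Let $\cH_T^p(G_{CM})$ be the space of $u\in\cH(G_{CM})$ for which
\[
\|u\|_{\cH_T^p(G_{CM})}:=\sup_K\|u\|_{L^p(G_K,\nu_T^K)}<\infty .
\]
\end{df}

By Lemma \ref{l.norm} the supremum may be taken along any increasing sequence of
subspaces with dense union. For $p=2$ we therefore recover the spaces of
\cite{DG,GM}. Let $d_\hor$ be the left invariant Carnot--Carath\'eodory distance
on $G_{CM}$ defined by $\hor$.

\begin{thm}[The skeleton isomorphism]\label{t.main}
For every $T>0$ and $0<p<\infty$ there is a linear bijection
\[
S_T:\cO_T^p(G)\to\cH_T^p(G_{CM})\quad\text{with}\quad
\|S_Tf\|_{\cH_T^p(G_{CM})}=\|f\|_{L^p(\nu_T)} .
\]
It has the following properties.
\begin{enumerate}
\item There are continuous finite rank projections $P_n:\g\to\gc$, independent
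of $f$ and $p$, such that $f=\lim_n(S_Tf)\circ P_n$ holds $\nu_T$-a.e.
\item If $f\in\cH(G)\cap L^p(\nu_T)$, then $f\in\cO_T^p(G)$ and
$S_Tf=f|_{G_{CM}}$.
\item For $x\in G_{CM}$ we have $(S_Tf)(x)=\int_Gf(x\cdot g)\,d\nu_T(g)$
whenever the integrand is integrable.
\item For $x\in G_{CM}$ we have
$|(S_Tf)(x)|\le\|f\|_{L^p(\nu_T)}\exp\big(d_\hor(\mathbf e,x)^2/(pT)\big)$.
\end{enumerate}
\end{thm}

By (3) and \cite[Corollary 4.8]{DG}, $S_T$ agrees with the skeleton map of
\cite{DG} on the groups considered there. Condition \eqref{H} cannot be
weakened, even if one only wants skeletons for limits of linear functions.

\begin{prop}\label{p.nec}
Let $\hor\subset\gc$ be any closed complex subspace and let $0<p<\infty$.
Suppose that for each $x\in G_{CM}$ there is $C_x<\infty$ such that
$|\ell(x)|\le C_x\|\ell\|_{L^p(\nu_T)}$ for all $\ell\in\g^*$. Then \eqref{H}
holds.
\end{prop}

\subsubsection{The density theorem}

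Let $\mathcal P$ be the unital algebra generated by $\g^*$, and let $\cH_T^p(G)$
be its closure in $L^p(\nu_T)$. We call $(\gc,\hor)$ \emph{graded} if $\gc$ is a
direct sum of closed subspaces $V_1,V_2,\dots$, all but finitely many zero, such
that $[V_i,V_j]\subset V_{i+j}$ and $\hor$ is the orthogonal sum of the spaces
$\hor\cap V_i$.

\begin{thm}[Density of polynomials]\label{t.dense}
If $(\gc,\hor)$ is graded, as it always is when $r\le2$, then
$\cH_T^p(G)=\cO_T^p(G)$ for all $T>0$ and $0<p<\infty$.
\end{thm}

Theorems \ref{t.main} and \ref{t.dense} contain \cite[Theorems 1.8 and 7.1]{DG}.
They also settle questions 3(a) and 3(b) of \cite[Section 10]{DG}. To state the
answers, let $\tilde h$ be the left invariant vector field associated with $h$.
Let $\mathcal S$ be the class of smooth cylinder functions that are polynomially
bounded together with all their derivatives. In the setting of \cite{DG}, each
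$h\in\gc$ has a function $\kappa_h\in\bigcap_{q<\infty}L^q(\nu_T)$ with
\begin{equation}\label{e.ibp}
\int_G\tilde h\varphi\,d\nu_T=\int_G\varphi\,\kappa_h\,d\nu_T
\qquad(\varphi\in\mathcal S),
\end{equation}
see \cite[Section 6]{DG1}.

\begin{cor}\label{c.DG}
Let $G=W\times\mathbf C$ and $\hor=\gc$ be as in \cite{DG}.
\begin{enumerate}
\item For $0<p<\infty$, the closure $\mathcal A_T^p$ of the holomorphic cylinder
functions belonging to $L^p(\nu_T)$ equals $\cH_T^p(G)$.
\item For $1<p<\infty$, a function $f\in L^p(\nu_T)$ lies in $\cH_T^p(G)$ if and
only if
\begin{equation}\label{e.wcr}
\int_Gf\,\big(\tilde h\varphi+i\,\widetilde{ih}\,\varphi
-(\kappa_h+i\kappa_{ih})\varphi\big)\,d\nu_T=0
\quad\text{for all }h\in\gc,\ \varphi\in\mathcal S .
\end{equation}
\end{enumerate}
\end{cor}

\subsubsection{The Taylor isomorphism and the chaos expansion}

Let $J^0$ be the space of linear functionals on the algebraic tensor algebra of
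$\gc$ which vanish on the two-sided ideal generated by the elements
$h\otimes k-k\otimes h-[h,k]$. Let $J_T^0$ consist of the $\alpha\in J^0$ with
\[
\|\alpha\|_T^2:=\sup_K\sum_{n=0}^\infty\frac{T^n}{n!}
\big\|\alpha|_{K^{\otimes n}}\big\|^2<\infty .
\]
For $u\in\cH(G_{CM})$ define $\mathcal Tu\in J^0$ by
$\langle\mathcal Tu,h_1\otimes\dots\otimes h_n\rangle
=(\tilde h_1\cdots\tilde h_nu)(\mathbf e)$.

\begin{thm}\label{t.taylor}
The map $\mathcal TS_T:\cO_T^2(G)\to J_T^0$ is unitary. For $f\in\cO_T^2(G)$ and
$\alpha=\mathcal TS_Tf$,
\begin{equation}\label{e.chaos}
f(g(T))=\sum_{n=0}^\infty\Big\langle\alpha,\int_{0\le s_1\le\dots\le s_n\le T}
db(s_1)\otimes\dots\otimes db(s_n)\Big\rangle\quad\text{in }L^2 .
\end{equation}
\end{thm}

\subsection{Discussion}

On a simply connected finite dimensional complex group, the Taylor map is
unitary on the space of all square integrable holomorphic functions. This is due
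to Driver and Gross \cite{DGr} in the elliptic case and to Driver, Gross and
Saloff-Coste \cite{DGS1} in the subelliptic case. On a flat complex Wiener space,
Shigekawa \cite{Sh} related the closure of the polynomials to the
Cauchy--Riemann equations, and Sugita \cite{Su} developed the theory of
skeletons.

The closest infinite-dimensional results are \cite{DG} and its subelliptic
version by Gordina and Melcher \cite{GM}. Both treat step two, a finite
dimensional commutator subgroup and $p=2$, and both define the function space on
$G$ as a closure of polynomials. Cecil \cite{Ce} treated path groups over
stratified groups. Phillips \cite{Ph} studied the Taylor isomorphism for
hypoelliptic measures on graded nilpotent groups, allowing infinitely many
vertical directions. Path groups, and groups with infinitely many vertical
directions, are outside our class. To our knowledge, the characterization by weak
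solutions and the isomorphism for $p\ne2$ are new already for the groups of
\cite{DG}. In Theorem \ref{t.taylor} the new ingredient is $S_T$. The passage
from $G_{CM}$ to $J_T^0$ is the usual exhaustion argument based on \cite{DGS1}.

Our method is to leave $L^p$ for a larger class, the functions of \emph{finite
order}. This class survives the polynomial changes of variables which carry
$\nu_T$ to a Gaussian measure. In the degenerate case one of these changes of
variables is a finite branched covering. The Cauchy--Riemann equations are then
solved on a Gaussian space, and the exact $L^p$ norm is recovered on path space.

Several ideas come from elsewhere. Lifting holomorphic functions to path space
goes back to \cite{GrM,HS}. The martingale argument in Section \ref{s.flat}
belongs to the theory of Hardy martingales \cite{Ga}; see \cite{AOS,GNZ} for
Hardy and Nevanlinna classes on the infinite polydisc. For hypoelliptic
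Heisenberg like groups, $\nu_T$ was compared with the product of a Gaussian
measure and Lebesgue measure in \cite{DEM}. Dilations were used to prove density
theorems in \cite{DGS2,Ce,DG}, and in \cite[Theorem 4.2]{EGS} for $L^p$,
$p\ge1$, on finite dimensional stratified groups.

\section{Holomorphic functions on complex abstract Wiener spaces}\label{s.flat}

\subsection{Functions of finite order}

\begin{df}
A family $\{X_i\}$ of nonnegative random variables is \emph{moderate} if
$\sup_i\EE\exp(X_i^a)<\infty$ for some $a\in(0,1]$. Put
$\Lambda(F):=\log(1+|F|)$. A family $\{F_i\}$ of complex random variables has
\emph{finite order} if $\{\Lambda(F_i)\}$ is moderate.
\end{df}

Being moderate is equivalent to a uniform tail bound $Ce^{-t^a}$ for some
$C,a>0$. It is also equivalent to a bound $\sup_i\|X_i\|_s\le Cs^m$ for all
$s\ge1$, for some $C,m$. Sums, products and positive powers of moderate families
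are moderate. Bounded subsets of $L^p$, $p>0$, have finite order.

For probability measures $\mu,\nu$ on the same space, write $\mu\preceq\nu$ if
$\mu\ll\nu$ and every $\nu$-moderate family is $\mu$-moderate. Write
$\mu\approx\nu$ if also $\nu\preceq\mu$. These relations are transitive and are
preserved by push-forward. A sufficient condition for $\mu\preceq\nu$ is that,
for some $C,a>0$,
\begin{equation}\label{e.crit}
\mu(A)\le Ce^s\nu(A)+Ce^{-s^a}\quad\text{for all measurable }A\text{ and all }s>0 .
\end{equation}
Indeed, $s\to\infty$ gives $\mu\ll\nu$, and if $\nu(X>t)\le C'e^{-t^{a'}}$ we may
take $s=t^{a'}/2$. In particular $\mu\preceq\nu$ if $\mu\ll\nu$ and
$\log^+(d\mu/d\nu)$ is $\mu$-moderate.

\subsection{Skeletons}

Let $(\WW,\HH,\gamma)$ be a complex abstract Wiener space, normalized by
$\int|\langle w,h\rangle|^2d\gamma(w)=\|h\|^2$. The letters $P,Q$ denote finite
rank orthogonal projections of $\HH$, extended measurably to $\WW$. The vectors
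$Pw$ and $w-Pw$ are independent. If $P_n\uparrow I$, then $P_nw\to w$ a.e.\ and
in every $L^s(\gamma;\WW)$, $s<\infty$. The $P_n$ may be chosen continuous on
$\WW$.

We say that $F$ is \emph{holomorphic along} $h\in\HH$ if, for a.e.\ $w$, the
function $\lambda\mapsto F(w+\lambda h)$ agrees a.e.\ with an entire function. By
Weyl's lemma the set of such $w$ is described by local integrability and
countably many integral identities. It is therefore measurable, and Fubini's
theorem applies to it. Let $\cN(\gamma)$ be the space of functions of finite
order which are holomorphic along every $h\in\HH$.

\begin{thm}\label{t.flat}
There is an injective linear map $F\mapsto F^\sharp$ from $\cN(\gamma)$ to
$\cH(\HH)$, and the following statements hold. We call $F^\sharp$ the
\emph{skeleton} of $F$.
\begin{enumerate}
\item[(a)] A function of finite order which is holomorphic along each vector of
one orthonormal basis belongs to $\cN(\gamma)$.
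\item[(b)] Let $F\in\cN(\gamma)$ and $P_n\uparrow I$. Then
$\{F^\sharp\circ P\}_P$ has finite order, $F^\sharp\circ P_n\to F$ a.e., and for
$0<p<\infty$,
\[
\|F\|_p=\sup_P\|F^\sharp\circ P\|_p=\lim_n\|F^\sharp\circ P_n\|_p\in[0,\infty].
\]
If $F\in L^p$, then $F^\sharp\circ P_n\to F$ in $L^p$.
\item[(c)] If $u\in\cH(\HH)$ and $\{u\circ P_n\}$ has finite order for one
sequence $P_n\uparrow I$, then $u=F^\sharp$ for some $F\in\cN(\gamma)$.
\item[(d)] If a sequence $\{F_k\}\subset\cN(\gamma)$ has finite order and tends
to $F$ in measure, then $F\in\cN(\gamma)$ and $F_k^\sharp\to F^\sharp$ pointwise.
\end{enumerate}
\end{thm}

\begin{proof}
The quantity $\|F\|_{\log}:=\|\Lambda(F)\|_2$ is subadditive and so defines a
metric. Let $\cC$ be the space of $v\in\cH(\HH)$ such that $v=v\circ Q$ for some
$Q$ and $\|v\|_{\log}<\infty$; here $v$ is regarded as the function $v(Qw)$ on
$\WW$. Let $\overline\cC$ be the closure of $\cC$ in this metric.

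\emph{Step 1: construction of the skeleton.} For $v\in\cC$ the function
$\Lambda(v)$ is plurisubharmonic. The laws of $w$ and of $w-Pw$ are invariant
under multiplication by $e^{i\theta}$. The sub-mean value inequality, the
Cameron--Martin formula and H\"older's inequality therefore give
\begin{align}
\Lambda(v(h))&\le\int\Lambda(v(w+h))\,d\gamma(w)
\le e^{\|h\|^2/(s-1)}\|\Lambda(v)\|_s\qquad(s>1),\label{e.point}\\
\Lambda(v\circ P)&\le\EE[\Lambda(v)\mid Pw].\label{e.sub}
\end{align}
Let $v_k\in\cC$ tend to $F\in\overline\cC$. By \eqref{e.point} with $s=2$, the
$v_k$ converge uniformly on balls of $\HH$ to a function $F^\sharp\in\cH(\HH)$.
It depends only on $F$, and it does so linearly and continuously. Passing to the
limit in \eqref{e.sub} gives
\begin{equation}\label{e.sub2}
\Lambda(F^\sharp\circ P)\le\EE[\Lambda(F)\mid Pw].
\end{equation}
Thus $\|\Lambda(F^\sharp\circ P)\|_s\le\|\Lambda(F)\|_s$ for $s\ge1$. Jensen's
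inequality and \eqref{e.sub2} for $tF$ give
$\EE(1+t|F^\sharp\circ P|)^p\le\EE(1+t|F|)^p$. Letting $t\to\infty$ we obtain
\begin{equation}\label{e.contr}
\|F^\sharp\circ P\|_p\le\|F\|_p .
\end{equation}

\emph{Step 2: convergence.} Suppose $u\in\cH(\HH)$ and
$\sup_n\|u\circ P_n\|_{\log}<\infty$. By \eqref{e.sub}, for each $a\in\CC$ the
sequence $\Lambda(u\circ P_n-a)$ is a nonnegative submartingale bounded in $L^2$.
Hence the distances from $u\circ P_n$ to $0$, $1$ and $i$ converge a.e., and so
$u\circ P_n$ converges a.e. By Doob's maximal inequality it also converges in
$\|\cdot\|_{\log}$. The limit lies in $\overline\cC$ and has skeleton $u$.

If $u=v\in\cC$, the limit is $v$, because $QP_nw\to Qw$ in $L^2$. The maps
$F\mapsto F^\sharp\circ P_n$ are contractions of $\overline\cC$ by
\eqref{e.sub2}. It follows that $F^\sharp\circ P_n\to F$ for every
$F\in\overline\cC$, both in $\|\cdot\|_{\log}$ and a.e. In particular $F^\sharp$
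determines $F$.

\emph{Step 3: the Cauchy--Riemann equations.} Let $F\in\overline\cC$ and
$\|h\|=1$, and write $w=zh+w'$ with $z=\langle w,h\rangle$. Choose $v_k\in\cC$
with $\sum_k\|v_k-F\|_{\log}^2<\infty$. For a.e.\ $w'$ we have
$v_k(\cdot,w')\to F(\cdot,w')$ in the metric $\|\cdot\|_{\log}$ of the variable
$z$. By \eqref{e.point} in dimension one, $v_k(\cdot,w')$ converges locally
uniformly. So $F$ is holomorphic along $h$.

Conversely, suppose that $\|F\|_{\log}<\infty$ and that $F$ is holomorphic along
the vectors of an orthonormal basis. Given $\varepsilon>0$, choose $n$ and a
bounded function $\phi$ of the first $n$ coordinates $z\in\CC^n$ with
$\|F-\phi\|_{\log}<\varepsilon$. By Fubini's theorem we can fix values $w'$ of
the other coordinates so that $v:=F(\cdot,w')$ satisfies
$\|v-\phi\|_{\log}<\varepsilon$ and is holomorphic along each coordinate of
$\CC^n$. Let $M_j$ denote averaging over the unit disc about $z_j$. Then
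$\Lambda(v)\le M_j\Lambda(v)$ a.e.\ for each $j$, and hence
$\Lambda(v)\le M_1\cdots M_n\Lambda(v)$ a.e. The right side is locally bounded.
So $v$ is locally integrable and $\bar\partial v=0$ in distributions. Thus $v$
agrees a.e.\ with an element of $\cC$, and $\|F-v\|_{\log}<2\varepsilon$.

We have proved (a), and that $\cN(\gamma)$ consists of the elements of
$\overline\cC$ of finite order. Statement (b) follows from Steps 1 and 2 and
Fatou's lemma. For its last assertion, recall that a.e.\ convergence together
with convergence of finite $L^p$ norms implies $L^p$ convergence, for every
$p>0$. Statement (c) follows from Step 2 and Fatou's lemma. In (d), $F$ has
finite order by Fatou's lemma, and $\|F_k-F\|_{\log}\to0$ by uniform
integrability.
\end{proof}

\subsection{Polynomial changes of variables}

Let $X$ be a separable complex Banach space. A \emph{Wiener polynomial} of degree
at most $m$ is a limit $q$ in $L^2(\gamma;X)$ of maps $q_k\circ Q_k$, where each
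$q_k:Q_k\HH\to X$ is a holomorphic polynomial of degree at most $m$. Its skeleton
is
\[
q^\sharp(h):=\int q(w+h)\,d\gamma(w)=\lim_kq_k(Q_kh),
\]
the limit being uniform on balls. We have $q^\sharp\circ P=\EE[q\mid Pw]$, so
$q^\sharp\circ P_n\to q$ a.e. A continuous holomorphic polynomial on $\WW$ is a
Wiener polynomial, and its skeleton is its restriction to $\HH$.

If $X$ is a Hilbert space, hypercontractivity gives
$\|q\|_s\le(s-1)^{m/2}\|q\|_2$ for $s\ge2$. So $\|q\|_X$ is moderate. Also, in
bounded degree, all $L^p$ norms with $0<p<\infty$ are equivalent, and convergence
in measure implies convergence in each of them. See
\cite[Chapters 5 and 6]{Ja}; the Hilbert space valued inequality follows from the
scalar one by Minkowski's inequality.

\begin{lem}\label{l.comp}
Let $q:\WW\to X$ be a Wiener polynomial.
\begin{enumerate}
\item[(a)] If $v\in\cH(X)$ and $v\circ q$ has finite order, then
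$v\circ q\in\cN(\gamma)$ and $(v\circ q)^\sharp=v\circ q^\sharp$.
\item[(b)] Suppose that $(X,\HH',\gamma')$ is a complex abstract Wiener space,
$q^\sharp(\HH)\subset\HH'$ and $q_*\gamma\preceq\gamma'$. If $F\in\cN(\gamma')$,
then $F\circ q\in\cN(\gamma)$. If $F$ is a Hilbert space valued Wiener
polynomial, then so is $F\circ q$. In both cases
$(F\circ q)^\sharp=F^\sharp\circ q^\sharp$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The map $U_\theta w=Pw+e^{i\theta}(w-Pw)$ preserves $\gamma$. By
approximation, $q\circ U_\theta=\sum_{j=0}^me^{ij\theta}q^{(j)}$ in
$L^2(\gamma;X)$, where $q^{(0)}=q^\sharp\circ P$. The function
$\zeta\mapsto\Lambda(v(\sum_j\zeta^jq^{(j)}(w)))$ is subharmonic. Averaging over
$|\zeta|=1$ gives
\[
\|\Lambda(v\circ q^\sharp\circ P)\|_s\le\|\Lambda(v\circ q)\|_s\qquad(s\ge1).
\]
By Theorem \ref{t.flat}(b),(c), $v\circ q^\sharp$ is the skeleton of
$\lim_nv\circ q^\sharp\circ P_n=v\circ q$.

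(b) Choose $P_n'\uparrow I$ in $\HH'$, continuous on $X$, and let
$v_n=F^\sharp\circ P_n'$. Since $q_*\gamma\preceq\gamma'$, we have
$v_n\circ q\to F\circ q$ a.e. In the first case this sequence has finite order,
and we apply (a) and Theorem \ref{t.flat}(d). In the second case $v_n\circ q$ is
a polynomial in finitely many scalar Wiener polynomials. So it is a Wiener
polynomial with skeleton $v_n\circ q^\sharp$. The degrees are bounded, so the
convergence holds in $L^2$.
\end{proof}

An orthogonal splitting $\HH=\HH'\oplus\HH''$ gives a splitting $w=w'+w''$ into
independent Gaussian vectors. A \emph{shear} is a map $\tau(w)=w+q(w')$, where
$q$ is an $\HH''$-valued Wiener polynomial. Its inverse is the shear defined by
$-q$. We call a finite composition $\Psi$ of shears \emph{triangular}, and write
$\Psi^\sharp$ for the composition of their skeletons.

We will recognize triangular maps as follows. Let
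$\HH=\HH_0\oplus\dots\oplus\HH_m$ orthogonally, and let $q$ be an $\HH$-valued
Wiener polynomial. Suppose the $\HH_k$-component of $q^\sharp$ depends only on
the components of index less than $k$. Then $w\mapsto w+q(w)$ is triangular: one
changes the components one at a time, starting with the last.

\begin{lem}\label{l.tri}
If $\Psi$ is triangular, then $\Psi_*\gamma\approx\gamma$. The map
$F\mapsto F\circ\Psi$ is a bijection of $\cN(\gamma)$, and also of the Wiener
polynomials with values in a given Hilbert space. Moreover
$(F\circ\Psi)^\sharp=F^\sharp\circ\Psi^\sharp$.
\end{lem}

\begin{proof}
It suffices to treat a shear $\tau$. The Cameron--Martin formula, applied with
$w'$ fixed, gives
$\log(d\tau_*\gamma/d\gamma)=2\operatorname{Re}\langle w'',q\rangle-\|q\|^2$.
Under $\tau_*\gamma$ this has the law of $\sqrt2\,\|q\|Z+\|q\|^2$, where $Z$ is
an independent standard normal variable. Its absolute value is moderate, so
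$\tau_*\gamma\preceq\gamma$. Applying this to $\tau^{-1}$ and pushing forward by
$\tau$ gives $\gamma\preceq\tau_*\gamma$. Now use Lemma \ref{l.comp}(b) for
$\tau$ and $\tau^{-1}$.
\end{proof}

\section{Brownian motion and heat kernel measures}\label{s.bm}

\subsection{The endpoint map}

From now on $\HH$ is the space of paths $h:[0,T]\to\hor$ with $h(0)=0$ and
$\|h\|^2=\int_0^T\|\dot h\|^2dt<\infty$. The space $\WW$ is its closure in
$C([0,T],\g)$, and $\gamma$ is the law of $b$. Let $\cE(h)\in G_{CM}$ be the
value at time $T$ of the solution of \eqref{e.sde} with $h$ in place of $b$. By
the Chen--Strichartz formula \cite{St},
\begin{equation}\label{e.end}
\cE(h)=h(T)+R(h),\qquad
R(h)=\sum_{m=2}^r\int_{0\le s_1\le\dots\le s_m\le T}
A_m(dh(s_1),\dots,dh(s_m)),
\end{equation}
where $A_m(x_1,\dots,x_m)$ is a universal linear combination of brackets
containing each $x_i$ once. Each $A_m:\g^m\to\gc$ with $m\ge2$ is continuous.
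Integrating $\|A_m\|^2$ against a product of Gaussian measures shows that $A_m$
is Hilbert--Schmidt on $\gc^{\otimes m}$. The same is true of each iterated
bracket.

The solution of \eqref{e.sde} is given by the same formula, $g(T)=b(T)+R(b)$;
compare \cite{Me}. The integrals may be read in It\^o's sense, since the complex
bilinear covariation of $b$ vanishes. Their kernels are $L^2$-limits of sums of
elementary tensors times indicators of boxes $I_1\times\dots\times I_m$ with
$I_1<\dots<I_m$. For such a kernel the stochastic and the ordinary integral are
the same product of increments. Hence $R(b)$ is a $\gc$-valued Wiener polynomial
with skeleton $R(h)$, and $g(T)$ is a $\g$-valued Wiener polynomial with skeleton
$\cE$. Likewise $g^K(T)$ is a $\g_K$-valued Wiener polynomial with skeleton
$\cE\circ\Pi_K$, where $\Pi_K$ projects paths orthogonally to $K$.

\begin{lem}\label{l.codim}
Under \eqref{H}, $d:=\dim(\gc/\hor)$ is finite.
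\end{lem}

\begin{proof}
The iterated brackets define a Hilbert--Schmidt operator from the Hilbert space
$\bigoplus_{m=2}^r\hor^{\otimes m}$ to $\gc/\hor$. It is onto by \eqref{H}, and a
compact operator onto a Banach space has finite rank.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.nec}]
The uniform boundedness principle gives
$\|\ell\|_{\gc^*}\le C\|\ell\|_{L^p(\nu_T)}$ for $\ell\in\g^*$. Since
$\ell(g(T))$ is a Wiener polynomial of degree at most $r$, we may replace $p$ by
$2$. It\^o's isometry then yields
\[
\|\ell\|_{\gc^*}^2\le C'\Big(\big\|\ell|_\hor\big\|^2
+\sum_{m=2}^r\big\|\ell\circ A_m|_{\hor^{\otimes m}}\big\|^2\Big).
\]
By density this holds for all $\ell\in\gc^*$. So the compact operator
$\ell\mapsto(\ell\circ A_m|_{\hor^{\otimes m}})_{m\ge2}$ is bounded below on the
annihilator of $\hor$, and $\hor$ has finite codimension. The subalgebra
generated by $\hor$ is therefore closed. By the displayed inequality, no nonzero
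$\ell\in\gc^*$ annihilates it.
\end{proof}

\subsection{A normal form}

Let $\g_1=\gc$, and let $\g_{k+1}$ be the closed span of $[\gc,\g_k]$ in $\gc$.
Then $[\g_j,\g_k]\subset\g_{j+k}$ and $\g_{r+1}=0$. By \eqref{H},
$\gc=\hor+\g_2$. Hence $\g_{k+1}$ and the brackets of length $k$ of elements of
$\hor$ span a dense subspace of $\g_k$. By Lemma \ref{l.codim} we can choose
brackets $\xi_1,\dots,\xi_d$ of elements of $\hor$, of lengths $k_j\ge2$, such
that
\[
\g_k=(\hor\cap\g_k)\oplus\operatorname{span}\{\xi_j:k_j\ge k\}
\quad\text{for all }k .
\]
Write $x\in\gc$ as $x=\pi x+\sum_jc_j(x)\xi_j$ with $\pi x\in\hor$. The space
$\hor$ is the orthogonal sum of the spaces
$U_k=(\hor\cap\g_k)\ominus(\hor\cap\g_{k+1})$. Let $\pi_kx$ be the
$U_k$-component of $\pi x$. Then
\begin{equation}\label{e.van}
\pi_k=0\text{ on }\g_{k+1},\qquad c_j=0\text{ on }\g_{k_j+1}.
\end{equation}

Following the iterated group commutator which corresponds to $\xi_j$ produces a
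piecewise linear path $\eta_j\in\HH$ with $\eta_j(T)=0$ and
\begin{equation}\label{e.loop}
\cE(z\eta_j)\equiv z^{k_j}\xi_j\pmod{\g_{k_j+1}}\qquad(z\in\CC).
\end{equation}
We run these loops on consecutive disjoint time intervals, so that
$\cE(\sum_jz_j\eta_j)=\cE(z_1\eta_1)\cdots\cE(z_d\eta_d)$. After rescaling
$\eta_j$ and $\xi_j$, the $\eta_j$ are orthonormal. Every $h\in\HH$ has an
orthogonal decomposition
\[
h(t)=\frac tT\,y+\sum_{j=1}^dz_j\eta_j(t)+\beta(t),\qquad
y=h(T)=\sum_ky_k,\quad y_k\in U_k,
\]
where $\beta$ is orthogonal to the linear paths and to the $\eta_j$. We use
$(y,z,\beta)$ as coordinates on $\HH$ and on $\WW$. Under $\gamma$ they are
independent, and $z$ has density $\pi^{-d}e^{-|z|^2}$. In this section we use the
same letter for a polynomial map and its skeleton.

Give $y_k$ weight $k$, and give $z$ and $\beta$ weight $1$. When $R$ is expanded
multilinearly, a term of total weight $m$ takes values in $\g_m$. By
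\eqref{e.van}, $\pi_kR$ has weighted degree at most $k$, and $c_j(R)$ has
weighted degree at most $k_j$. Each term of $R$ has at least two factors, so
$\pi_kR$ does not involve $y_k,\dots,y_r$. Therefore
\[
\Psi(y,z,\beta):=\big(y+\pi R(y,z,\beta),\,z,\,\beta\big)
\]
is triangular. By induction on $k$, the $U_k$-component of $\Psi^{-1}$ has
weighted degree at most $k$. Let $\Theta_j=c_j(R)\circ\Psi^{-1}$. This is a
Wiener polynomial by Lemma \ref{l.tri}, and its weighted degree is at most $k_j$.
We have
\begin{equation}\label{e.normal}
\cE\circ\Psi^{-1}(y,z,\beta)=y+\sum_{j=1}^d\Theta_j(y,z,\beta)\,\xi_j ,
\end{equation}
and the same identity holds a.e.\ with $g(T)$ in place of $\cE$. The degree bound
shows that
\[
\Theta_j=\Theta_j^0(z)+\sum_{|\alpha|<k_j}a_{j\alpha}(y,\beta)z^\alpha ,
\]
where $\Theta_j^0$ is a homogeneous polynomial of degree $k_j$ with constant
coefficients and the $a_{j\alpha}$ are Wiener polynomials. Put
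$M(y,\beta)=1+\sum|a_{j\alpha}(y,\beta)|$. In the elliptic case $d=0$, the
variables $z$ are absent and the next lemma is not needed.

\begin{lem}\label{l.finite}
There is a constant $C$ such that
\begin{equation}\label{e.root}
|z|\le C\big(|\Theta(y,z,\beta)|+M(y,\beta)\big).
\end{equation}
For fixed $(y,\beta)$, the map $z\mapsto\Theta(y,z,\beta)$ sends $\CC^d$ onto
$\CC^d$, and its fibers have at most $D=\prod_jk_j$ points. If
$\Delta=\det\partial_z\Theta$, then $\log^+(1/|\Delta|)$ is $\gamma$-moderate.
\end{lem}

\begin{proof}
We first show that $\Theta^0$ vanishes only at the origin. Let $z\ne0$ and
$k=\min\{k_j:z_j\ne0\}$. Since $\g_{k+1}$ is an ideal, \eqref{e.loop} gives
\begin{equation}\label{e.top}
\cE(y,z,0)\equiv\sum_{j:\,k_j=k}z_j^k\xi_j\pmod{\g_{k+1}}
\qquad\text{for }y\in\hor\cap\g_{k+1}.
\end{equation}
In particular $\pi_iR(0,z,0)=0$ for $i\le k$. Now let
$(y,z,0)=\Psi^{-1}(0,z,0)$, so that $y_i=-\pi_iR(y_1+\dots+y_{i-1},z,0)$. By
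induction $y_1=\dots=y_k=0$. So \eqref{e.top} applies to this $y$, and it gives
$\Theta_j(0,z,0)=z_j^k$ whenever $k_j=k$. The same holds for $\lambda z$,
$\lambda\ne0$. Hence $\Theta_j^0(z)=z_j^k$ for these $j$, and $\Theta^0(z)\ne0$.

By compactness and homogeneity there is $\delta>0$ such that every $z$ satisfies
$|\Theta_j^0(z)|\ge\delta|z|^{k_j}$ for some $j$. For $|z|\ge1$ this gives
$\delta|z|^{k_j}\le|\Theta|+M|z|^{k_j-1}$, which proves \eqref{e.root}. Thus
$z\mapsto\Theta$ is a proper holomorphic self-map of $\CC^d$. Such a map is onto
and has finite fibers \cite[Section 15.1]{Ru}. B\'ezout's theorem bounds their
size by $D$.

The map $\Theta^0$ is also proper and hence onto, so
$\det\partial_z\Theta^0\not\equiv0$ by Sard's theorem. This determinant is the
part of $\Delta$ of top degree $N=\sum_j(k_j-1)$ in $z$. After a fixed unitary
change of $z$ we may therefore write $\Delta=a_0\prod_{i=1}^N(z_1-\zeta_i)$,
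where $a_0\ne0$ is a constant and the $\zeta_i$ do not depend on $z_1$.
Integrating first in $z_1$ gives
$\gamma(|\Delta|<\varepsilon)\le N(\varepsilon/|a_0|)^{2/N}$.
\end{proof}

\subsection{Comparison with a Gaussian measure}

Let $\mu$ be the law of $y+\sum_jz_j\xi_j$ under $\gamma$. It is a complex
Gaussian measure on $\g$. Its Cameron--Martin space is $\gc$, with the equivalent
norm $(\|\pi x\|^2/T+\sum_j|c_j(x)|^2)^{1/2}$. Whenever we apply Section
\ref{s.flat} to $\mu$, orthogonality refers to this norm.

\begin{prop}\label{p.equiv}
We have $\nu_T\approx\mu$.
\end{prop}

\begin{proof}
Let $\Phi(y,z,\beta)=(y,\Theta(y,z,\beta),\beta)$. By \eqref{e.normal} and Lemma
\ref{l.tri}, it suffices to prove $\Phi_*\gamma\approx\gamma$. Since $\Delta\ne0$
a.e., the change of variables formula in $z$ gives
\[
\frac{d\Phi_*\gamma}{d\gamma}(y,c,\beta)
=\sum_{z:\,\Theta(y,z,\beta)=c}e^{|c|^2-|z|^2}\,|\Delta(y,z,\beta)|^{-2}.
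\]
By Lemma \ref{l.finite} the sum is not empty, and each term is at least
$\exp(-C(|c|+M)^2)$. As $(|c|+M)^2$ is $\gamma$-moderate, we get
$\gamma\preceq\Phi_*\gamma$.

For the converse, let $L=|\Theta|^2+2\log^+(1/|\Delta|)$, which is
$\gamma$-moderate. The sum has at most $D$ terms, and those with $L\le s$ are at
most $e^s$. Hence $\Phi_*\gamma(A)\le De^s\gamma(A)+\gamma(L>s)$, which gives
\eqref{e.crit}.
\end{proof}

\begin{prop}\label{p.lift}
If $f\in\cN(\mu)$, then $f(g(T))$ belongs to $\cN(\gamma)$ and has skeleton
$f^\sharp\circ\cE$. Conversely, let $u\in\cH(G_{CM})$, and suppose that
$u\circ\cE$ is the skeleton of an element of $\cN(\gamma)$. Then $u=f^\sharp$ for
some $f\in\cN(\mu)$.
\end{prop}

\begin{proof}
The first statement follows from Proposition \ref{p.equiv} and Lemma
\ref{l.comp}(b).

For the second, $v=u\circ\cE\circ\Psi^{-1}$ is a skeleton by Lemma \ref{l.tri}.
Choose $Q_n\uparrow I$ in $\hor$. By Theorem \ref{t.flat}(b), the functions
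$X_n(y,z)=\Lambda(v(Q_ny,z,0))$ form a moderate family. So for some $a\in(0,1]$
the functions
\[
Y_n(y)=\int_{\CC^d}\exp\big(X_n(y,z)^a\big)\,\pi^{-d}e^{-|z|^2}dz
\]
are bounded in $L^1$. In particular $\{\log Y_n\}$ is moderate.

Fix $y$ with $Y_n(y)<\infty$. The set where $X_n(y,\cdot)^a>\log Y_n(y)+t$ has
Gaussian measure at most $e^{-t}$. Hence
$\|X_n(y,\cdot)\|_s\le(\log Y_n(y)+s/a)^{1/a}$ for $s\ge1$. Applying
\eqref{e.point} in $\CC^d$ with $s=2+|z|^2$, we get
\[
X_n(y,z)\le e\,\big(\log Y_n(y)+(2+|z|^2)/a\big)^{1/a}
\quad\text{for every }z\in\CC^d .
\]
Given $c\in\CC^d$, choose $z$ with $\Theta(Q_ny,z,0)=c$. By \eqref{e.normal} and
\eqref{e.root},
\[
\Lambda\Big(u\Big(Q_ny+\sum_jc_j\xi_j\Big)\Big)
\le C\Big(\log Y_n(y)+\big(|c|+M(Q_ny,0)\big)^2\Big)^{1/a}.
\]
The functions $a_{j\alpha}(Q_ny,0)$ are conditional expectations of fixed Wiener
polynomials. So the right side is a $\mu$-moderate family of functions of
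$y+\sum_jc_j\xi_j$. The maps $y+\sum_jc_j\xi_j\mapsto Q_ny+\sum_jc_j\xi_j$ are
finite rank orthogonal projections increasing to $I$. Theorem \ref{t.flat}(c)
completes the proof.
\end{proof}

\section{The Cauchy--Riemann equations on $G$}\label{s.cr}

For $h\in\g_k$, the Baker--Campbell--Hausdorff formula gives
\[
g\cdot\lambda h=g+\lambda h+q(\lambda,g),
\]
where $q:\CC\times\g\to\g_{k+1}$ is a continuous polynomial. Changing $g$ by an
element of $\g_j$ changes $q$ by an element of $\g_{j+1}$. These facts are clear
for $g\in\gc$, and they extend to $g\in\g$ by continuity of the bracket.

Give $\lambda$ the standard complex Gaussian distribution $\gamma_1$. Using the
layers $\g_j\ominus\g_{j+1}$, we see that
\[
\Gamma(\lambda,g):=(\lambda,\,g+q(\lambda,g))
\]
is triangular for $\gamma_1\otimes\mu$. So is
$(\lambda,g)\mapsto(\lambda,g+\lambda h)$. For the same reason, left and right
translations by elements of $G_{CM}$ are triangular for $\mu$. They preserve
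$\nu_T$-null sets by Lemma \ref{l.tri} and Proposition \ref{p.equiv}. By Fubini's
theorem, Definition \ref{d.weak} therefore depends only on the a.e.\ class of
$f$.

\begin{prop}\label{p.cr}
A function $f$ of finite order on $(G,\nu_T)$ is weakly holomorphic if and only
if $f\in\cN(\mu)$. In particular $\cO_T^p(G)=\cN(\mu)\cap L^p(\nu_T)$, and this
is a closed subspace of $L^p(\nu_T)$.
\end{prop}

\begin{proof}
For $h\in\g_k$ put $F_1(\lambda,g)=f(g+\lambda h)$ and
$F_2(\lambda,g)=f(g\cdot\lambda h)$, so that $F_2=F_1\circ\Gamma$. Both have
finite order for $\gamma_1\otimes\mu$, by Proposition \ref{p.equiv} and Lemma
\ref{l.tri}. If $f\in\cN(\mu)$, then $F_2\in\cN(\gamma_1\otimes\mu)$ by Lemma
\ref{l.comp}(b). So $F_2$ is holomorphic along the $\lambda$-axis. As $h$ is
arbitrary, $f$ is weakly holomorphic.

Now let $f$ be weakly holomorphic. We prove by downward induction on $k$ that $f$
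is holomorphic along every vector of $\g_k$. This is trivial for $k=r+1$. Assume
it for $k+1$, and let $h\in\g_k$. Write $g=g'+g''$ according to the splitting
$\gc=\g_{k+1}^\perp\oplus\g_{k+1}$, and fix an orthonormal basis of $\g_{k+1}$.
The map $\Gamma$ changes only $g''$. It is triangular in $g''$ when
$(\lambda,g')$ is fixed, and triangular in $(\lambda,g'')$ when $g'$ is fixed.

By the induction hypothesis, Fubini's theorem and Theorem \ref{t.flat}(a), $F_1$
is of class $\cN$ in $g''$ for a.e.\ $(\lambda,g')$. By Lemma \ref{l.tri} so is
$F_2$. Hence $F_2$ is holomorphic along the basis of $\g_{k+1}$. By assumption it
is also holomorphic along the $\lambda$-axis. Theorem \ref{t.flat}(a) now shows
that $F_2$ is of class $\cN$ in $(\lambda,g'')$ for a.e.\ $g'$. By Lemma
\ref{l.tri} so is $F_1=F_2\circ\Gamma^{-1}$. Thus $F_1$ is holomorphic along the
$\lambda$-axis, which says that $f$ is holomorphic along $h$.

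Closedness follows from Theorem \ref{t.flat}(d) and Proposition \ref{p.equiv}.
\end{proof}

\begin{prop}\label{p.ibp}
Let $G=W\times\mathbf C$ and $\hor=\gc$ be as in \cite{DG}, and let
$f\in L^p(\nu_T)$ with $p>1$. Then $f$ is weakly holomorphic if and only if
\eqref{e.wcr} holds.
\end{prop}

\begin{proof}
Fix $h=(A,a)\ne0$. Choose $\ell\in\g^*$ with $\ell(h)=1$, taking $\ell\in W^*$ if
$A\ne0$. Then $\ell(g\cdot\lambda h)=\ell(g)+\lambda$. So
$(x,\lambda)\mapsto x\cdot\lambda h$ identifies $\ker\ell\times\CC$ with $G$, and
in these coordinates $\tilde h+i\,\widetilde{ih}=2\partial_{\bar\lambda}$.
Products $\varphi_1(x)\psi(\lambda)$ with $\varphi_1\in\mathcal S$ and
$\psi\in C_c^\infty(\CC)$ belong to $\mathcal S$. By quasi-invariance,
$\nu_T=\varrho_x(\lambda)\,d\lambda\,\sigma(dx)$ with $\varrho_x>0$ a.e., where
$\sigma$ is the marginal law of $x$.

By \cite[Theorem 4.5]{DG}, the density of the right translate of $\nu_T$ by
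$\lambda h$ is bounded in every $L^q(\nu_T)$, $q<\infty$, locally uniformly in
$\lambda$. H\"older's inequality and Fubini's theorem then give two facts for
a.e.\ $x$. First, $f(x,\cdot)\in L^{p_1}_{loc}(d\lambda)$ for $1<p_1<p$. Second,
$\kappa_h(x,\cdot)$ and $\kappa_{ih}(x,\cdot)$ lie in $L^q_{loc}(d\lambda)$ for
all $q<\infty$.

Testing \eqref{e.ibp} on products gives
$\nabla\varrho_x=-(\kappa_h,\kappa_{ih})\varrho_x$ in distributions, for a.e.\
$x$. So $\nabla\log(\varrho_x+\varepsilon)$ is bounded in every $L^q_{loc}$,
uniformly in $\varepsilon>0$. By Morrey's inequality, $\log\varrho_x$ has a
continuous version, which lies in every $W^{1,q}_{loc}$.

For product test functions, \eqref{e.wcr} says that
$\int f\,\partial_{\bar\lambda}(\psi\varrho_x)\,d\lambda=0$ for a.e.\ $x$ and all
$\psi\in C_c^\infty(\CC)$. Every test function on $\CC$ is a $W^{1,q}$-limit of
functions $\psi\varrho_x$ with supports in a fixed compact set. Hence
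$\partial_{\bar\lambda}f(x,\cdot)=0$. Conversely, this last equation gives
\eqref{e.wcr} for $\varphi\,\chi(\lambda/n)$, where $\varphi\in\mathcal S$ and
$\chi\in C_c^\infty(\CC)$ equals $1$ near $0$. Let $n\to\infty$ and use dominated
convergence.
\end{proof}

\section{The skeleton isomorphism}

\begin{lem}\label{l.norm}
Let $u\in\cH(G_{CM})$ and $0<p<\infty$. If $K_1\subset K_2\subset\dots$ are
finite dimensional subspaces with dense union in $\hor$, then
\[
\|u\|_{\cH_T^p(G_{CM})}=\sup_n\|u\|_{L^p(\nu_T^{K_n})}
=\sup_P\|u\circ\cE\circ P\|_{L^p(\gamma)} .
\]
\end{lem}

\begin{proof}
Given $K$, choose $P_m\uparrow I$ commuting with $\Pi_K$. Then
$\cE\circ\Pi_KP_m\to g^K(T)$ a.e.\ in $G_K$. By Fatou's lemma the first quantity
is at most the third. The second is clearly at most the first.

Suppose that the second is finite. By Lemma \ref{l.comp}(a), $u(g^{K_n}(T))$ lies
in $\cN(\gamma)$ and has skeleton $u\circ\cE\circ\Pi_{K_n}$. Choose
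$P_n\uparrow I$ with $\Pi_{K_n}P_n=P_n$. Then \eqref{e.contr} gives
$\|u\circ\cE\circ P_n\|_p\le\|u\|_{L^p(\nu_T^{K_n})}$. By Theorem
\ref{t.flat}(c), $u\circ\cE$ is a skeleton. By Theorem \ref{t.flat}(b), the third
quantity is at most the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
By Proposition \ref{p.cr} we may define $S_Tf=f^\sharp$, the skeleton of $f$ as
an element of $\cN(\mu)$. For every $f\in\cN(\mu)$, Proposition \ref{p.lift},
Theorem \ref{t.flat}(b) and Lemma \ref{l.norm} give
\begin{equation}\label{e.iso}
\|f\|_{L^p(\nu_T)}=\|f(g(T))\|_{L^p(\gamma)}
=\sup_P\|f^\sharp\circ\cE\circ P\|_{L^p(\gamma)}
=\|f^\sharp\|_{\cH_T^p(G_{CM})},
\end{equation}
whether or not these numbers are finite. So $S_T$ is an isometry.

Let $u\in\cH_T^p(G_{CM})$. By Lemma \ref{l.norm} and Theorem \ref{t.flat}(c),
$u\circ\cE$ is a skeleton. By Proposition \ref{p.lift}, $u=f^\sharp$ for some
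$f\in\cN(\mu)$, and $f\in L^p(\nu_T)$ by \eqref{e.iso}. So $S_T$ is onto.

Property (1) follows from Theorem \ref{t.flat}(b) for $\mu$. Property (2) is
Lemma \ref{l.comp}(a), with $q$ the identity map of $(\g,\mu)$.

For (3), left translation by $x$ is triangular for $\mu$. By Lemma \ref{l.tri}
and Proposition \ref{p.lift}, $F=f(x\cdot g(T))$ lies in $\cN(\gamma)$ and
$F^\sharp(0)=f^\sharp(x)$. If $F\in L^1$, then Theorem \ref{t.flat}(b) and the
mean value property give $\EE F=\lim_n\EE[F^\sharp\circ P_n]=F^\sharp(0)$.

For (4), let $F\in\cN(\gamma)\cap L^p$ and $h\in\HH$, and let $P$ be the
projection onto $\CC h$. Apply the Gaussian sub-mean value inequality on $\CC h$
to $|F^\sharp(h+w)e^{-2\langle w,h\rangle/p}|^p$, and then translate by $h$. This
gives
\begin{equation}\label{e.barg}
|F^\sharp(h)|^p\le e^{\|h\|^2}\|F^\sharp\circ P\|_p^p\le e^{\|h\|^2}\|F\|_p^p .
\end{equation}
Take $F=f(g(T))$ and use
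$\inf\{\|h\|^2:\cE(h)=x\}=d_\hor(\mathbf e,x)^2/T$.
\end{proof}

\section{Density theorems}

\begin{proof}[Proof of Theorem \ref{t.dense}]
If $r\le2$, then $V_1=U_1$ and $V_2=\g_2$ define a grading. In general,
$\cH_T^p(G)\subset\cO_T^p(G)$ because the latter space is closed and contains
$\mathcal P$.

For $\zeta\in\CC$, let $\delta_\zeta$ act on $V_k$ as multiplication by
$\zeta^k$. It is a bounded Lie algebra endomorphism of $\gc$. It acts pointwise
on $\HH$, unitarily if $|\zeta|=1$, and
$\cE\circ\delta_\zeta=\delta_\zeta\circ\cE$. For $v\in\cH(\HH)$ put
$\|v\|=\sup_P\|v\circ P\|_p$. Choose $Q_n\uparrow I$ in $\HH$ commuting with all
$\delta_\zeta$. By Theorem \ref{t.flat}(b),(c),
\[
\|v\|^p=\sup_n\int\!\!\int_0^{2\pi}|v(\delta_{e^{i\theta}}Q_nw)|^p\,
\frac{d\theta}{2\pi}\,d\gamma(w).
\]
Assume $\|v\|<\infty$ and expand $v\circ\delta_\zeta=\sum_k\zeta^kv_k$. The $L^p$
means of an entire function of $\zeta$ increase with the radius. For $t<1$, its
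supremum on $|\zeta|=t$ is at most a constant $C_t$ times its $L^p$ mean on
$|\zeta|=1$. With Cauchy's estimate this gives
\begin{equation}\label{e.dil}
\|v\circ\delta_t\|\le\|v\|,\qquad\|v_k\|\le C_t\,t^{-k}\|v\|\qquad(0<t<1).
\end{equation}

We claim that $\|v\circ\delta_t-v\|\to0$ as $t\uparrow1$. If $v=v\circ Q_n$, this
follows from pointwise convergence and the first inequality in \eqref{e.dil}.
Such $v$ are dense by Theorem \ref{t.flat}(b), so the same inequality gives the
claim in general. For fixed $t<1$, the second inequality, used with $\sqrt t$,
shows that $\sum_kt^kv_k$ converges in norm to $v\circ\delta_t$. Thus $v$ lies in
the closed span of the $v_k$.

Let $f\in\cO_T^p(G)$ and $u=S_Tf$, and take $v=u\circ\cE$. Then
$v_k=u_k\circ\cE$, where $u\circ\delta_\zeta=\sum_k\zeta^ku_k$. Each $u_k$ is
holomorphic and satisfies $u_k\circ\delta_\zeta=\zeta^ku_k$, so it is a
polynomial of degree at most $k$. By Lemma \ref{l.norm} and Theorem \ref{t.main},
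$f$ lies in the closed span of the functions $f_k=S_T^{-1}u_k$.

Finally, $u_k\circ P_n\in\mathcal P$ and $u_k\circ P_n\to f_k$ a.e., by Theorem
\ref{t.main}(1). The random variables $u_k(P_ng(T))$ are Wiener polynomials of
degree at most $kr$, so they converge in $L^p$. Hence $f_k\in\cH_T^p(G)$, and so
$f\in\cH_T^p(G)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.DG}]
By Theorem \ref{t.main}(2) and closedness,
$\cH_T^p(G)\subset\mathcal A_T^p\subset\cO_T^p(G)$. The outer spaces are equal by
Theorem \ref{t.dense}. This proves (1), and (2) then follows from Proposition
\ref{p.ibp}.
\end{proof}

Properties (2) and (3) of Theorem \ref{t.main} also show that
$S_Tf=f|_{G_{CM}}$ for every square integrable holomorphic cylinder function,
with $S_T$ as defined in \cite{DG}. This was left open in
\cite[Remark 5.13]{DG}.

\section{The Taylor isomorphism and the holomorphic chaos expansion}

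We use the main theorem of \cite{DGS1} in the following form. The group $G_K$ is
simply connected and $K$ generates its Lie algebra. So the Taylor map is unitary
from $\cH(G_K)\cap L^2(\nu_T^K)$ onto the space of $\alpha\in J^0(\g_K)$ for
which the squared norm $\sum_n(T^n/n!)\|\alpha|_{K^{\otimes n}}\|^2$ is finite.

\begin{proof}[Proof of Theorem \ref{t.taylor}]
Taking the supremum over $K$ shows that $\mathcal T:\cH_T^2(G_{CM})\to J_T^0$ is
an isometry.

Let $\alpha\in J_T^0$. Its restrictions define functions $u_K\in\cH(G_K)$ with
$\|u_K\|_{L^2(\nu_T^K)}\le\|\alpha\|_T$. They are compatible, since they are
determined by their Taylor coefficients. By \eqref{H}, every finite dimensional
subspace of $\gc$ lies in some $\g_K$. So the $u_K$ define a G\^ateaux
holomorphic function $u$ on $G_{CM}$.

To see that $u$ is locally bounded, let $x=y+\sum_jc_j\xi_j$ with $y\in\hor$.
Choose $z$ with $\Theta(y,z,0)=c$, and put $h=\Psi^{-1}(y,z,0)$. Then $\cE(h)=x$,
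and $h$ takes values in a finite dimensional subspace $K$. By \eqref{e.root},
$\|h\|$ is bounded when $x$ ranges over a bounded set. Lemma \ref{l.comp}(a) and
\eqref{e.barg}, applied to $u_K(g^K(T))$, give
$|u(x)|\le\|\alpha\|_T\,e^{\|h\|^2/2}$. Thus $u\in\cH_T^2(G_{CM})$ and
$\mathcal Tu=\alpha$. With Theorem \ref{t.main}, this proves that $\mathcal TS_T$
is unitary.

Now let $f\in\cO_T^2(G)$, $u=S_Tf$ and $\alpha=\mathcal Tu$. Each
$\alpha|_{\hor^{\otimes n}}$ is Hilbert--Schmidt, and the series in
\eqref{e.chaos} converges in $L^2$ by It\^o's isometry. By Theorem
\ref{t.flat}(d), its sum lies in $\cN(\gamma)$ and has skeleton
\[
h\mapsto\sum_{n=0}^\infty\int_{0\le s_1\le\dots\le s_n\le T}
\langle\alpha,\dot h(s_1)\otimes\dots\otimes\dot h(s_n)\rangle\,ds .
\]
Iterate the fundamental theorem of calculus along the solution of \eqref{e.sde}
driven by $\lambda h$. This identifies the $n$th term with the $n$th Taylor
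coefficient of the entire function $\lambda\mapsto u(\cE(\lambda h))$. So the
skeleton is $u\circ\cE$. By Proposition \ref{p.lift} this is also the skeleton of
$f(g(T))$, and \eqref{e.chaos} follows.
\end{proof}

\section{Future directions and questions}

\begin{enumerate}
\item Theorems \ref{t.main} and \ref{t.taylor} use no grading, but our proof of
Theorem \ref{t.dense} does. We have not decided whether $\mathcal P$ is dense in
$\cO_T^p(G)$ for every $T$ when there is no grading.

\item Nilpotency is what makes the changes of variables in Section \ref{s.bm}
triangular. Does Theorem \ref{t.main} hold for simply connected complex groups
with $[\g,\g]\subset\gc$ which are not nilpotent?

\item By Proposition \ref{p.nec} and Lemma \ref{l.codim}, when $\hor$ has
infinite codimension the skeleton cannot be defined on all of $G_{CM}$. Which
equations characterize the closure of the polynomials in that case, or on the
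path groups of \cite{Ce}?
\end{enumerate}

\end{document}
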